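\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{problem}[Theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lft}{\leftarrow}
\renewcommand{\Re}{\operatorname{Re}}

\title{Painlev\'e IV Critical Asymptotics for Planar Orthogonal Polynomials\\ from a Pair of Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertola, Elias Rebelo and Grava on the orthogonal polynomials of the lemniscate normal matrix model near its critical parameter. Each polynomial is expressed exactly through the solution of two linear integral equations on two fixed, disjoint contours. The Painlev\'e~IV problem is the same system with limiting weights. The weights converge in $L^1$, and the asymptotics follow without nonlinear steepest descent. We also prove that the limiting system is solvable for every real value of the scaling parameter, which removes the hypothesis on poles from the theorem.
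\end{abstract}

\section{Introduction}

We study the normal matrix model whose eigenvalues $\lambda_1,\dots,\lambda_n\in\C$ have joint density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_j\ee^{-NV(\lambda_j)}$, where
\[
V(\lambda)=|\lambda|^{2d}-t\big(\lambda^d+\bar\lambda^d\big),\qquad d\ge2,\quad t>0 .
\]
Its mean characteristic polynomial is the monic polynomial $p_n$ of degree $n$ determined by
\begin{equation}\label{orth}
\int_\C p_n(\lambda)\,\bar\lambda^m\,\ee^{-NV(\lambda)}\dd^2\lambda=0,\qquad 0\le m<n,
\end{equation}
with $\mathrm d^2\lambda$ the area element. When $n\to\infty$ and $n/N\to T$, the eigenvalues fill the set $|\lambda^d-t|\le t_c$, where $t_c=\sqrt{T/d}$ \cite{BM}. This set splits into $d$ pieces as $t$ increases through $t_c$.

The regimes $t<t_c$ and $t>t_c$ were treated in \cite{BGM}, and related weights in \cite{BBLM,LY}. Bertola, Elias Rebelo and Grava \cite{BEG} described the transition in terms of a Painlev\'e~IV transcendent. Their result was used in \cite{BLY} to find the limiting correlation kernel, and Painlev\'e~IV also governs moments of Ginibre characteristic polynomials at the edge \cite{DS}. The proof in \cite{BEG} is the only one known to us. It passes from \eqref{orth} to orthogonality on a contour and then to a matrix Riemann--Hilbert problem. That problem is analysed with a $g$-function, lenses, outer and local parametrices, an improvement of both parametrices, and an expansion of the error matrix.

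In this paper we replace that chain by two observations. First, $p_n$ is an explicit combination of two functions, each of which is a weighted Cauchy transform of the other. Second, the two contours stay at distance one from each other, so $L^1$ convergence of the weights is norm convergence of the integral operator.

Representations by coupled Cauchy transforms are known on the unit circle. They go back to Geronimo and Case \cite{GC} and underlie the Borodin--Okounkov identity \cite{BO}. The version closest to ours is that of Mart\'inez-Finkelshtein, McLaughlin and Saff \cite[Theorem~1]{MMS}, where the operator is exponentially small. A related small norm argument avoids local parametrices for a non-critical planar problem in \cite{DMMS}. Here the operator is not small. Its limit is, up to conjugation, the operator whose determinant is studied in \cite[Section~2.3]{BEG}. No lemma of these papers is used below.

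\subsection{Zeros and asymptotics: statement of the result}

Write $n=kd+\ell$ with $0\le\ell\le d-1$, let $NT=kd$, and put
\[
\gamma=\frac{d-\ell-1}{d},\qquad \kappa=\frac{t^2}{t_c^2},\qquad s=\sqrt k\,(\kappa-1),\qquad
z=1-\frac{\lambda^d}{t},\qquad \hat\varphi=\log z+\kappa(1-z).
\]
Let $\mathcal C=\{|z\ee^{1-z}|=1,\ |z|\le1\}$ be the Szeg\H o curve, oriented counterclockwise. Let $\hat{\mathcal C}$ be its preimage under $\lambda\mapsto1-\lambda^d/t_c$. It consists of $d$ loops through the origin.

\begin{Theorem}\label{thm:zeros}
Let $t=t_c$. If $\ell=d-1$, then $p_n=\lambda^{d-1}(\lambda^d-t)^k$. If $\ell\le d-2$, then for large $k$ the origin is a zero of $p_n$ of multiplicity $\ell$. The other zeros approach $\hat{\mathcal C}$, and the normalized zero counting measure converges weak-star to the measure $\frac1{2\pi\ii d}\dd\hat\varphi$ on $\hat{\mathcal C}$.
\end{Theorem}

The main theorem involves the Painlev\'e~IV Hamiltonian $H(s)$, the function $W(s)=Z(s)/U(s)$, and the functions $\psi_1,\psi_2$ built from the Painlev\'e~IV wave function. All are defined in Section~\ref{sec:rhp}. With principal branches, we set
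\[
F(\lambda)=\lambda^{d-1}\big(\lambda^d-t\big)^{k-\gamma}:=\lambda^\ell\big(\lambda^d-t\big)^k\big(1-t/\lambda^d\big)^{-\gamma}.
\]
Near $z=1$ we use the analytic function $\eta(z)=\sqrt{2(z-1-\log z)}=(z-1)-\frac13(z-1)^2+\cdots$, and we put
\begin{equation}\label{xi}
\xi=\sqrt k\,\big(\eta(\kappa z)-\eta(\kappa)\big),\qquad \hat s=\sqrt k\,\eta(\kappa)=s+\OO\big(k^{-1/2}\big).
\end{equation}
Then $\frac12\xi^2+\hat s\xi=-k\hat\varphi$. At $t=t_c$ this gives $\hat s=0$ and $\xi=\sqrt{-2k\hat\varphi}$.

\begin{Theorem}[double scaling limit]\label{thm:main}
Let $\ell\le d-2$, and let $k\to\infty$ with $s$ in any compact subset of $\R$. The following formulas hold uniformly, with $H=H(s)$ and $W=W(s)$.
\begin{itemize}
\item[$(1)$] On closed subsets of the exterior of $\hat{\mathcal C}$,
\[
p_n(\lambda)=F(\lambda)\left(1-\frac{Ht}{\sqrt k\,\lambda^d}+\OO\Big(\frac1k\Big)\right).
\]
\item[$(2)$] Near $\hat{\mathcal C}$ and away from $\lambda=0$,
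\[
p_n(\lambda)=F(\lambda)\left(1-\frac{Ht}{\sqrt k\,\lambda^d}
+\frac{Wt\,\ee^{-k\hat\varphi}}{\lambda^dk^{\frac{1+\gamma}2}}\Big(\frac{\lambda^d-t}{\lambda^d}\Big)^{\gamma}
+\OO\Big(\frac1k+\frac{|\ee^{-k\hat\varphi}|}{k^{1+\frac\gamma2}}\Big)\right).
\]
\item[$(3)$] On compact subsets of the interior of $\hat{\mathcal C}$,
\[
p_n(\lambda)=\lambda^\ell\big(\lambda^d-t\big)^k\,\frac{\ee^{-k\hat\varphi}}{k^{\frac{1+\gamma}2}}\left(\frac{Wt}{\lambda^d}+\OO\big(k^{-1/2}\big)\right).
\]
\item[$(4)$] In a fixed neighbourhood of $\lambda=0$,
\[
p_n(\lambda)=F(\lambda)\,\frac{\ee^{-k\hat\varphi/2}}{\xi^{\gamma/2}}\,\big(E_1\psi_1(\xi;\hat s)+E_2\psi_2(\xi;\hat s)\big),
\]
where $E_1=1+\OO(k^{-1/2})$ and $E_2=\OO(k^{-1/2})$. Formula \eqref{E} gives $E_1$ and $E_2$ explicitly up to $\OO(1/k)$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:compare}
These are Theorems~1.2 and~1.3 of \cite{BEG}. Theorem~\ref{thm:main} differs from the printed statement in four respects.
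\begin{itemize}
\item[(a)] There is no hypothesis on the poles of the transcendent.
\item[(b)] The printed formulas keep $t_c$ and $\mathcal S=\lim s$ when $t\ne t_c$. One must use $t$, as Section~3 of \cite{BEG} does, because $(\lambda^d-t)^k/(\lambda^d-t_c)^k$ does not tend to $1$ when $\mathcal S\neq0$. Replacing $s$ by $\mathcal S$ changes $H$ and $W$ by $\OO(|s-\mathcal S|)$.
\item[(c)] The printed power $k^{\frac12+\gamma}$ in (3) should be $k^{\frac{1+\gamma}2}$, as in (2).
\item[(d)] The remainders in (2)--(4) are all printed as $\OO(1/k)$. What Section~4.4 of \cite{BEG} derives is $\OO(|\ee^{-k\hat\varphi}|/k)$ inside the curve in (2), $\OO(1/k)$ before the power of $k$ is factored out in (3), and $\OO(k^{-1/2})$ in (4). Our bounds are at least as strong. The order $k^{-1/2}$ in (3) and (4) is attained at $t=t_c$ (Remark~\ref{rem:sharp}), so the printed remainders there cannot hold.
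\end{itemize}
\end{Remark}

The paper is organised as follows. Section~\ref{sec:P4} places the Painlev\'e~IV problem in a family of integral equations indexed by $k\le\infty$ and proves that it is solvable for all real $s$. Section~\ref{sec:OP} shows that the $k$-th member of the family produces $p_n$. In Section~\ref{sec:asym} we let $k\to\infty$. Sections~\ref{sec:sign} and~\ref{sec:zeros} are not needed for Theorem~\ref{thm:main}.

\section{Painlev\'e IV and a family of integral equations}\label{sec:P4}

Throughout this section $0<\gamma<1$, and powers are principal. Constants may depend on $\gamma$ and on a bound for $|s|$, but not on $k$.

\subsection{The special Riemann--Hilbert problem}\label{sec:rhp}

Let $\theta(\zeta)=\zeta^2/4+s\zeta/2$. We orient $L=1+\ii\R$ upwards and $\R_-=(-\infty,0]$ from left to right. The subscripts $+$ and $-$ denote boundary values from the left and from the right. The Painlev\'e solution of \cite{BEG} is defined by the following problem, which is Problem~2.2 there.

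\begin{problem}\label{rhp}
Find a bounded analytic $2\times2$ matrix $M$ on $\C\setminus(L\cup\R_-)$, with continuous boundary values, such that $M(\zeta)=\mathbf 1+\OO(1/\zeta)$ at infinity and
\[
M_+=M_-\begin{pmatrix}1&2\ii\sin(\pi\gamma)|\zeta|^\gamma\ee^{-2\theta}\\0&1\end{pmatrix}\ \text{on }\R_-,\qquad
M_+=M_-J\ \text{on }L,\qquad J=\begin{pmatrix}1&0\\\zeta^{-\gamma}\ee^{2\theta}&1\end{pmatrix}.
\]
\end{problem}

By Liouville's theorem a solution is unique and has determinant $1$. We write
\begin{equation}\label{M1}
M(\zeta)=\mathbf 1+\frac1\zeta\begin{pmatrix}H&W\\U&-H\end{pmatrix}+\OO\big(\zeta^{-2}\big).
\end{equation}
Let $M^\lft$ equal $M$ to the left of $L$ and $MJ$ to the right. It is analytic off $\R_-$. Let $\Omega_\infty$ be the right half-plane, $\Omega_0$ a narrow sector around $\R_-$, and $\Omega_2$ the rest of the left half-plane. The wave function $\Psi$ is $M^\lft\zeta^{\gamma\sigma_3/2}\ee^{-\theta\sigma_3}$, with $\sigma_3=\operatorname{diag}(1,-1)$, multiplied on the right by
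\[
\begin{pmatrix}1&0\\-1&1\end{pmatrix}\ \text{in }\Omega_\infty,\qquad \mathbf 1\ \text{in }\Omega_2,\qquad \begin{pmatrix}1&-1\\0&1\end{pmatrix}\ \text{in }\Omega_0 .
\]
Its jumps are constant. By the classical isomonodromy theory \cite{JM}, $Y=s+U'/U$ solves the Painlev\'e~IV equation
\[
Y''=\frac{(Y')^2}{2Y}+\frac32Y^3-2sY^2+\Big(1+\frac{s^2}2-\gamma\Big)Y-\frac{\gamma^2}{2Y},
\]
while $Z=UW$ equals $\frac12(sY+\gamma-Y'-Y^2)$ and $H=(s+\gamma/Y-Y)Z-Z^2/Y$. These relations only give names to the coefficients in \eqref{M1}, and no estimate below depends on them.

For $j=1,2$, define $\psi_j$ as $\Psi_{j1}$ in $\Omega_\infty$, as $\Psi_{j1}-\Psi_{j2}$ in $\Omega_2$, and as $-\Psi_{j2}$ in $\Omega_0$. In all three regions,
\begin{equation}\label{psi}
\zeta^{\gamma/2}\ee^{-\theta}\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}=M^\lft\begin{pmatrix}\zeta^\gamma\ee^{-2\theta}\\-1\end{pmatrix}.
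\end{equation}

\subsection{The integral equations}

For an integer $k\ge16$ put $z=1+\zeta/\sqrt k$ and
\[
g_k(\zeta)=z^{k-\gamma}\ee^{-(\sqrt k+s)\zeta},\quad I_k=\big[-\sqrt k,0\big];\qquad\quad g_\infty=\ee^{-2\theta},\quad I_\infty=\R_- .
\]
For $k\le\infty$ the function $m_k=\zeta^\gamma g_k$ extends analytically to $\C\setminus I_k$. Its jump across $\R_-$ is $2\pi\ii\mu_k$, where
\[
\mu_k(u)=\frac{\sin\pi\gamma}{\pi}\,|u|^\gamma g_k(u)\ \text{ on }I_k,\qquad \mu_k=0\ \text{ elsewhere on }\R .
\]
Given constants $\alpha$ and $\beta$, we consider the system
\begin{equation}\label{sys}
A(\zeta)=\alpha+\frac1{2\pi\ii}\int_L\frac{B(w)}{m_k(w)}\,\frac{\mathrm dw}{\zeta-w},\qquad
B(\zeta)=\beta+\int_{\R_-}\frac{\mu_k(u)A(u)}{\zeta-u}\dd u .
\end{equation}
Restricting the first equation to $\R_-$ and the second to $L$, we write it as $(1-\K_k)(A,B)=(\alpha,\beta)$ in the space $X=C_b(\R_-)\oplus C_b(L)$ of pairs of bounded continuous functions. The two Cauchy kernels are bounded by $1$.

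\begin{Lemma}\label{lem:weights}
For $16\le k\le\infty$, the functions $g_k$, $g_k'$ on $I_k$ and $1/g_k$, $(1/g_k)'$ on $L$ are $\OO\big((1+|\zeta|)^{-6}\big)$. Moreover,
\[
\|\mu_k-\mu_\infty\|_{L^1(\R_-)}+\|1/m_k-1/m_\infty\|_{L^1(L)}=\OO\big(k^{-1/2}\big),
\]
and hence $\|\K_k-\K_\infty\|=\OO(k^{-1/2})$.
\end{Lemma}

\begin{proof}
The decay is clear for $k=\infty$, so let $k$ be finite. On $I_k$, the inequality $\log z\le(z-1)-\frac12(z-1)^2$ gives $g_k/z\le\ee^{2-\zeta^2/4-s\zeta}$. For $\zeta=1+\ii y$ we have $|z|^2\ge(1+k^{-1/2})^2(1+y^2/(4k))$ and $k\log(1+k^{-1/2})\ge\sqrt k-\frac12$. Therefore
\[
|1/g_k|\le C\big(1+y^2/(4k)\big)^{-k/4}\le C\big(1+y^2/64\big)^{-4}.
\]
The bounds on the derivatives follow from $g_k'/g_k=-s-(\zeta+\gamma/\sqrt k)/z$.

For $|\zeta|\le k^{1/6}$, Taylor's formula gives $\log g_k=-2\theta+\OO\big(k^{-1/2}(1+|\zeta|^3)\big)$. This range therefore contributes $\OO(k^{-1/2})$ to the $L^1$ norms. By the decay just proved, the remaining range contributes $\OO(k^{-2/3})$.
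\end{proof}

Let $\chi$ be the indicator function of the half-plane $\Re\zeta<1$.

\begin{Lemma}\label{lem:cauchy}
Let $(A,B)\in X$ solve \eqref{sys}, and extend $A$ and $B$ by \eqref{sys} to $\C\setminus L$ and $\C\setminus I_k$ respectively. Then $A$ and $B$ are bounded, and
\begin{equation}\label{tails}
A(\zeta)=\alpha+\frac1\zeta\cdot\frac1{2\pi\ii}\int_L\frac{B}{m_k}\dd w+\OO\big(\zeta^{-2}\big),\qquad
B(\zeta)=\beta+\frac1\zeta\int_{\R_-}\mu_kA\dd u+\OO\big(\zeta^{-2}\big).
\end{equation}
These bounds hold up to the contours, with constants at most $C\|(A,B)\|_X$. The function $P=m_kA+\chi B$ is entire.
\end{Lemma}

\begin{proof}
The contours are at distance one, so $A'$ is bounded on $\R_-$ and $B'$ on $L$. Let $f$ be the density $B/m_k$ on the line $L$, or the density $\mu_kA$ on the line $\R$. By Lemma~\ref{lem:weights}, both $f$ and $u^2f$ are bounded, integrable and H\"older continuous with exponent $\gamma$, uniformly in $k$.

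A function $h$ with these three properties has a bounded Cauchy transform. Indeed, let $u_0$ be the point of the line nearest to $\zeta$. The range $|u-u_0|>1$ contributes at most $\|h\|_{L^1}$. On the rest, subtract $h(u_0)$ and use $|\zeta-u|\ge|u-u_0|$ and $\big|\int_{|u-u_0|\le1}\mathrm du/(\zeta-u)\big|\le\pi$. Now \eqref{tails} follows from
\[
\frac1{\zeta-u}=\frac1\zeta+\frac u{\zeta^2}+\frac{u^2}{\zeta^2(\zeta-u)} .
\]

By the Plemelj formula, the boundary values are continuous and
\begin{equation}\label{jumps}
A_+-A_-=-B/m_k\ \text{ on }L,\qquad B_+-B_-=-2\pi\ii\mu_kA\ \text{ on }\R_- .
\end{equation}
So $P$ has no jumps. It is locally bounded, hence entire.
\end{proof}

By \eqref{jumps}, the function $A^\lft$ equal to $A$ to the left of $L$ and to $A-B/m_k$ to the right is entire, and $P=m_kA^\lft+B$. For $k=\infty$, \eqref{jumps} says that the row $(A,-B)$ has the jumps of Problem~\ref{rhp}. Thus solutions with $(\alpha,\beta)=(1,0)$ and $(0,-1)$ give the two rows of $M$, and \eqref{tails} gives \eqref{M1}.

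The link with area integrals is the following operator on entire functions $P=\sum c_j\zeta^j$:
\begin{equation}\label{G}
GP(w)=\int_0^1P(aw)\,a^{-\gamma}(1-a)^{\gamma-1}\dd a=\Gamma(\gamma)\sum_{j\ge0}\frac{\Gamma(j+1-\gamma)}{j!}\,c_jw^j .
\end{equation}

\begin{Lemma}\label{lem:abel}
If $\beta=0$, then the function $P$ of Lemma~\ref{lem:cauchy} satisfies
\[
GP(w)=\int_{-\sqrt k}^{w}(w-u)^{\gamma-1}g_k(u)A^\lft(u)\dd u,\qquad w>0,
\]
where the lower limit is $-\infty$ if $k=\infty$.
\end{Lemma}

\begin{proof}
Insert $P=\zeta^\gamma g_kA^\lft+B$ in \eqref{G}. With $u=aw$, the first term gives the integral over $(0,w)$. The second term gives the integral over $I_k$, by \eqref{sys} and Euler's integral
\[
\int_0^1\frac{a^{-\gamma}(1-a)^{\gamma-1}}{aw-u}\dd a=\frac{\pi}{\sin\pi\gamma}\,|u|^{-\gamma}(w-u)^{\gamma-1},\qquad u<0<w .\qedhere
\]
\end{proof}

\subsection{Solvability on the whole real line}

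\begin{Theorem}\label{thm:solv}
The operator $1-\K_\infty$ is invertible on $X$ for every real $s$. Hence Problem~\ref{rhp} is solvable, and $H$, $U$, $W$ are analytic functions of $s$ on $\R$.
\end{Theorem}

\begin{proof}
The operator $\K_\infty$ depends analytically on $s$. It is compact by the Arzel\`a--Ascoli theorem, since it maps the unit ball to uniformly Lipschitz functions that vanish uniformly at infinity. So it suffices to prove a vanishing lemma, in the sense of \cite{Zhou}: every solution of \eqref{sys} with $k=\infty$ and $\alpha=\beta=0$ is zero. For such a solution, Lemma~\ref{lem:cauchy} gives $|A|+|B|\le C/(1+|\zeta|)$.

Write $\zeta=x+\ii y$ and $x_\pm=\max(\pm x,0)$. Consider the entire functions
\[
q=\ee^{2\theta}P=\zeta^\gamma A+\chi\ee^{2\theta}B,\qquad
r=\ee^{2\theta}GP=\int_0^\infty a^{\gamma-1}\ee^{a(\zeta+s)-a^2/2}A^\lft(\zeta-a)\dd a .
\]
The last formula is Lemma~\ref{lem:abel}, continued analytically from $\zeta>0$. We have $|\ee^{2\theta}|\le\ee^{x^2/2+sx}$ and $1+|\zeta|\le(1+a)(1+|\zeta-a|)$. By the definition of $A^\lft$, the integrand is therefore at most
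\[
\frac{Ca^{\gamma-1}(1+a)}{1+|\zeta|}\Big(\ee^{a(x+s)-a^2/2}+1_{\{a\le x\}}\,\ee^{x^2/2+sx}\Big).
\]
It follows that
\begin{equation}\label{qr}
|q(\zeta)|\le C\ee^{x_-^2}(1+|\zeta|)^{\gamma-1},\qquad |r(\zeta)|\le C\ee^{x_+^2}(1+|\zeta|)^{-1}.
\end{equation}
Since $\gamma<1$, the integral
\[
\mathcal I=\int_\C GP(\zeta)\,\overline{P(\zeta)}\,\ee^{-|\zeta|^2}\dd^2\zeta
=\int_\R\ee^{-2x^2-2sx}\int_\R r(x+\ii y)\,\overline{q(x+\ii y)}\dd y\dd x
\]
converges absolutely. We compute it in two ways.

Fix $x$. On the line $\Re\zeta=x$, the inner integrand coincides with the entire function $r(\zeta)\,\overline{q(2x-\bar\zeta)}$. By \eqref{qr}, this function is $\OO(|\zeta|^{\gamma-2})$ in the half-plane $\Re\zeta\le x$. Closing the contour to the left shows that the inner integral vanishes, so $\mathcal I=0$. On the other hand, integrating over growing discs and using \eqref{G}, we get
\[
\mathcal I=\pi\Gamma(\gamma)\sum_{j\ge0}\Gamma(j+1-\gamma)\,|c_j|^2 .
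\]
Hence $P=0$. The entire function $g_\infty A^\lft$ then equals $-\zeta^{-\gamma}B$, which tends to zero at infinity. So $A^\lft=0$ and $B=0$.
\end{proof}

\begin{Remark}
Solvability was proved in \cite[Theorem~2.5]{BEG} for $s<-0.770\ldots$. Numerical computations there suggested that it fails on a discrete set of real $s$, and this expectation is repeated in \cite{BLY}. Theorem~\ref{thm:solv} shows that the set is empty. If one is content to assume that $M$ exists, the area integral is unnecessary: $(A,-B)M^{-1}$ is then entire and vanishes at infinity.
\end{Remark}

\subsection{Norm estimate for $s\le0$}\label{sec:sign}

\begin{Lemma}\label{lem:sign}
If $s\le0$, then $M_{11}\ge3/4$ on $\R_-$, $H>0$ and $W<0$.
\end{Lemma}

\begin{proof}
Writing $w^{-\gamma}$ as a Laplace transform, we find
\[
h(a):=\frac1{2\pi\ii}\int_Lw^{-\gamma}\ee^{2\theta(w)-aw}\dd w=\frac1{\sqrt{2\pi}\,\Gamma(\gamma)}\int_0^\infty c^{\gamma-1}\ee^{-(a+c-s)^2/2}\dd c>0 .
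\]
Eliminating $B$ from \eqref{sys} shows that $A=M_{11}$ satisfies, on $\R_-$,
\[
A(u)=1-\int_{\R_-}K(u,v)\mu_\infty(v)A(v)\dd v,\qquad K(u,v)=\int_0^\infty\!\!\int_0^\infty\ee^{au+bv}h(a+b)\dd a\dd b .
\]
By convexity in $\nu$, we have $\int_0^\infty a^\nu\ee^{-a^2/2}\dd a\le\sqrt{\pi/2}$ for $0\le\nu\le2$. For $s\le0$ this gives
\[
0<K\le\frac1{\sqrt{2\pi}\,\Gamma(\gamma+2)}\int_0^\infty a^{\gamma+1}\ee^{-a^2/2}\dd a\le\frac12,\qquad \int\mu_\infty\le\frac1{\sqrt{2\pi}}<\frac25 .
\]
So the integral operator has norm less than $1/5$. Hence $A$ is real and $|A-1|\le1/4$. By \eqref{tails}, $W=-\int\mu_\infty A<0$ and $H=\int_{\R_-}\mu_\infty(v)A(v)\int_0^\infty\ee^{bv}h(b)\dd b\dd v>0$.
\end{proof}

\section{Orthogonal polynomials and their integral equations}\label{sec:OP}

We first use the rotational symmetry, as in \cite{BGM}. Let $\pi_k$ be monic of degree $k$ and consider
\begin{equation}\label{red}
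p_n(\lambda)=\lambda^\ell(-t)^k\pi_k(z),\qquad z=1-\lambda^d/t,\qquad \zeta=\sqrt k\,(z-1).
\end{equation}
This polynomial satisfies \eqref{orth} automatically when $m\not\equiv\ell\pmod d$. For $m=jd+\ell$ we change variables to $\zeta$. Since $Nt^2=k\kappa$, the remaining conditions become
\begin{equation}\label{orth2}
\int_\C\pi_k(z)\,\bar\zeta^j\,|\zeta|^{-2\gamma}\,\ee^{-\kappa|\zeta|^2-\kappa\sqrt k\,(\zeta+\bar\zeta)}\dd^2\zeta=0,\qquad 0\le j<k .
\end{equation}
They determine $\pi_k$ uniquely, because the weight is positive.

\begin{Proposition}\label{prop:exact}
Let $\gamma\in(0,1)$, let $(A_k,B_k)$ solve \eqref{sys} with $k<\infty$ and $(\alpha,\beta)=(1,0)$, and let $P_k=m_kA_k+\chi B_k$. Then
\begin{equation}\label{exact}
\pi_k(z)=k^{-\gamma/2}\ee^{\kappa\sqrt k\,\zeta}P_k(\zeta)
=z^k\Big(1-\frac1z\Big)^{\gamma}A_k(\zeta)+\chi(\zeta)\,k^{-\gamma/2}\ee^{k\kappa(z-1)}B_k(\zeta).
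\end{equation}
\end{Proposition}

\begin{proof}
The two expressions agree because $\kappa\sqrt k=\sqrt k+s$. By Lemma~\ref{lem:cauchy}, the first is entire and the second is $z^k(1+o(1))$ at infinity. So they define a monic polynomial of degree $k$, and it remains to check \eqref{orth2}.

The function $P_k$ has exponential type. Termwise integration in polar coordinates gives
\[
\int_\C P_k(\zeta)\,\ee^{\kappa w\bar\zeta}\,|\zeta|^{-2\gamma}\ee^{-\kappa|\zeta|^2}\dd^2\zeta=\frac{\pi\kappa^{\gamma-1}}{\Gamma(\gamma)}\,GP_k(w),\qquad w\in\C .
\]
Differentiating in $w$, we see that \eqref{orth2} says exactly that $GP_k$ vanishes to order at least $k$ at $w=-\sqrt k$. Now $g_k(u)A_k^\lft(u)$ is $(u+\sqrt k)^{k-\gamma}$ times an entire function. The substitution $u=-\sqrt k+a(w+\sqrt k)$ in Lemma~\ref{lem:abel} therefore shows that $GP_k(w)$ is $(w+\sqrt k)^k$ times an entire function.
\end{proof}

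\section{Asymptotic analysis}\label{sec:asym}

\subsection{Passing to the limit}

By Theorem~\ref{thm:solv}, $(1-\K_\infty)^{-1}$ is bounded uniformly for $s$ in a compact set. By Lemma~\ref{lem:weights} and the Neumann series, $(A_k,B_k)$ exists for large $k$, and
\begin{equation}\label{conv}
\big\|(A_k,B_k)-(M_{11},-M_{12})\big\|_X=\OO\big(k^{-1/2}\big).
\end{equation}
The two coefficients of $1/\zeta$ in \eqref{tails} are thus $H+\OO(k^{-1/2})$ and $-W+\OO(k^{-1/2})$. For fixed $\delta>0$ and all $|z-1|\ge\delta$, we obtain
\begin{equation}\label{far}
A_k=1+\frac{H}{\sqrt k\,(z-1)}+\OO\Big(\frac1k\Big),\qquad B_k=-\frac{W}{\sqrt k\,(z-1)}+\OO\Big(\frac1k\Big).
\end{equation}

\subsection{Asymptotics for $\pi_k$ and proof of Theorem~\ref{thm:main}}

Inserting \eqref{far} in \eqref{exact} gives one formula for all $|z-1|\ge\delta$:
\begin{equation}\label{global}
\pi_k(z)=z^k\Big(1-\frac1z\Big)^{\gamma}\left(1+\frac{H}{\sqrt k\,(z-1)}+\OO\Big(\frac1k\Big)\right)
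-\chi\,\frac{z^k\ee^{-k\hat\varphi}}{k^{\frac{1+\gamma}2}}\left(\frac W{z-1}+\OO\big(k^{-1/2}\big)\right).
\end{equation}
On $[0,1)$ it holds with the boundary values from either side. To return to $\lambda$, use \eqref{red}, together with $z-1=-\lambda^d/t$ and $\lambda^\ell(-t)^kz^k(1-1/z)^\gamma=F(\lambda)$. On bounded sets, $z=1-\lambda^d/t_c+\OO(k^{-1/2})$ and $|\ee^{\hat\varphi}|=|z\ee^{1-z}|+\OO(k^{-1/2})$.

\medskip\noindent\textbf{The exterior of $\mathcal C$.}
At exterior points with $\Re z\le1$ we have $|z\ee^{1-z}|>1$. Also, $\chi=1$ means $\Re z<1+k^{-1/2}$, and then $\Re\hat\varphi\ge\log|z|-\kappa k^{-1/2}$. On a closed subset of the exterior and for large $k$, it follows that $\Re\hat\varphi\ge c>0$ wherever $\chi=1$. The second term of \eqref{global} is exponentially smaller than the first, which proves (1).

\medskip\noindent\textbf{The region near $\mathcal C$.}
Away from $z=1$ we have $\chi=1$, and $(1-1/z)^{\pm\gamma}$ is bounded. So \eqref{global} is (2).

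\medskip\noindent\textbf{The interior of $\mathcal C$.}
On a compact subset, $\chi=1$ and $|\ee^{\hat\varphi}|\le c<1$ for large $k$. The first term of \eqref{global}, divided by $z^k\ee^{-k\hat\varphi}=\ee^{k\kappa(z-1)}$, is $\OO(|\ee^{\hat\varphi}|^{k-\gamma})$. This is exponentially small, which proves (3).

\medskip\noindent\textbf{The disc $\D=\{|z-1|\le\delta\}$.}
The variable $\xi$ in \eqref{xi} is the local coordinate of \cite[Section~4.3]{BEG}, written explicitly. We compare with $M$ by the usual division argument. Choose $\delta$ so small that $|\mathrm d\xi/\mathrm d\zeta-1|\le1/10$ on $\D$ for large $k$. Then $\zeta\mapsto\xi$ is univalent, it preserves the negative axis and its two sides, and $|\xi-\zeta|\le|\zeta|/10$. From now on $\theta$, $m_\infty$, $J$, $M$ and $\psi_j$ are evaluated at $(\xi;\hat s)$.

The function $\rho=z\xi/\zeta$ is analytic and close to $1$ on $\D$. Since $2\theta=-k\hat\varphi$, we have exactly $\rho^\gamma m_k(\zeta)=m_\infty$. Put
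\[
v=\big(A_k(\zeta),-\rho^\gamma B_k(\zeta)\big),\qquad v^\lft=\big(A_k^\lft(\zeta),-\rho^\gamma B_k(\zeta)\big).
\]
By \eqref{jumps}, $v^\lft$ and $M^\lft$ have the same jump on the negative axis. Both are bounded near $z=1$, so the row
\[
E=(E_1,E_2)=v^\lft\big(M^\lft\big)^{-1}
\]
is analytic on $\D$.

We evaluate $E$ on $\partial\D$. When $\zeta$ is to the right of $L$, we have $v^\lft=vJ$. So $E=vM^{-1}$ if $\zeta$ and $\xi$ lie on the same side of $L$, and $E=vJ^{\pm1}M^{-1}$ otherwise. In the second case $|\Re\xi-1|\le|\xi|/9$, so $J-\mathbf 1$ is exponentially small in $k$. Now use \eqref{far} and \eqref{M1}, together with $\hat s=s+\OO(k^{-1/2})$ and $\xi=\sqrt k\,\eta(z)+\OO(1)$. On $\partial\D$ we get
\begin{equation}\label{E}
\begin{aligned}
E_1&=1+\frac H{\sqrt k}\left(\frac1{z-1}-\frac1{\eta(z)}\right)+\OO\Big(\frac1k\Big),\\
E_2&=\frac W{\sqrt k}\left(\frac1{z-1}\Big(\frac{z\eta(z)}{z-1}\Big)^{\gamma}-\frac1{\eta(z)}\right)+\OO\Big(\frac1k\Big).
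\end{aligned}
\end{equation}
The poles at $z=1$ cancel in both brackets. By the maximum principle, \eqref{E} holds throughout $\D$.

Finally, by \eqref{psi},
\[
\rho^\gamma P_k(\zeta)=v^\lft\begin{pmatrix}m_\infty\\-1\end{pmatrix}=EM^\lft\begin{pmatrix}m_\infty\\-1\end{pmatrix}=\xi^{\gamma/2}\ee^{-\theta}(E_1\psi_1+E_2\psi_2).
\]
Since $\pi_k=k^{-\gamma/2}z^k\ee^{2\theta}P_k$ and $k^{-\gamma/2}\rho^{-\gamma}=(1-1/z)^\gamma\xi^{-\gamma}$, this is (4). \qed

\subsection{Zeros and proof of Theorem~\ref{thm:zeros}}\label{sec:zeros}

Let $t=t_c$, so that $s=0$. If $\gamma=0$, the weight in \eqref{orth2} is a multiple of $\ee^{-k|z|^2}$, and $\pi_k=z^k$.

Let $\gamma>0$. By \eqref{conv} and Lemma~\ref{lem:sign}, $\Re A_k\ge1/2$ on $\R_-$ for large $k$. So $P_k(0)=\int\mu_kA_k|u|^{-1}\dd u\ne0$, and $p_n$ vanishes at the origin to order exactly $\ell$.

Lemma~\ref{lem:sign} also gives $W\ne0$. By (1) and (3), for large $k$ all zeros of $\pi_k$ lie in any prescribed neighbourhood of $\mathcal C$. The same formulas show that $\pi_k'/(k\pi_k)$ tends to $1/z$ outside $\mathcal C$ and to $1$ inside. These limits are the values of the Cauchy transform of the measure
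\[
\frac1{2\pi\ii}\Big(\frac1z-1\Big)\dd z=\frac1{2\pi\ii}\dd\hat\varphi\qquad\text{on }\mathcal C .
\]
Every weak-star limit of the normalized zero counting measures of $\pi_k$ has the same Cauchy transform off $\mathcal C$, hence almost everywhere, and therefore equals this measure. Each zero of $\pi_k$ gives $d$ symmetrically placed zeros of $p_n$, and the theorem follows. \qed

\medskip
More precisely, taking absolute values in \eqref{global} shows that the zeros with $|z-1|\ge\delta$ satisfy
\[
\Re\hat\varphi=-\frac{1+\gamma}2\,\frac{\log k}k+\frac1k\log\left(\frac{|W|}{|z-1|}\,\Big|\frac z{z-1}\Big|^\gamma\right)+\OO\big(k^{-3/2}\big).
\]

\begin{Remark}[the remainders are sharp]\label{rem:sharp}
Let $t=t_c$. At a fixed non-real point inside $\mathcal C$, one more term of the Cauchy kernel gives
\[
\zeta B_k(\zeta)=\int\mu_kA_k\dd u+\frac1{\sqrt k\,(z-1)}\int u\,\mu_kA_k\dd u+\OO\Big(\frac1k\Big).
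\]
The second integral has a negative limit by Lemma~\ref{lem:sign}. The values of $\zeta B_k$ at two such points thus differ by a quantity of exact order $k^{-1/2}$. So the remainder in (3) is not $o(k^{-1/2})$.

For bounded $\xi$, \eqref{E} gives $E_1=1-H/(3\sqrt k)+\OO(1/k)$, and $H>0$. The functions $\psi_1$ and $\psi_2$ are linearly independent: the two entries of \eqref{psi} tend to $0$ and $-1$ along $\R_-$, and the first is not identically zero. So the term of order $k^{-1/2}$ in (4) does not vanish either.
\end{Remark}

\end{document}
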